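\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{thmCite}{Theorem}
\renewcommand{\thethmCite}{\Alph{thmCite}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\im}{Im}

\title{The Willmore Energy Landscape of Spheres\\ via a Linear Dirac Equation}
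\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"ader-Baumdicker and Seidel proved that an immersed $2$-sphere in $\R^3$ with Willmore energy in $(4\pi,12\pi]$ can be deformed, through immersions of smaller energy, to a round sphere or to a surface of revolution with one loop. Their argument performs surgery on the singularities of the Willmore flow. We give a short proof that uses no flow and no blow-up analysis. After an inversion, the surface is encoded by the potential of a linear Dirac equation, and its energy is the squared $L^2$-norm of that potential. We deform the potential to a rotationally symmetric one and finish with a convexity argument in one variable. The same equation shows that the four resulting regular homotopy classes cannot be joined below $16\pi$.
\end{abstract}

\section{Introduction and Main Results}

\subsection{The Willmore Energy}
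The Willmore energy of a smooth immersion $f$ of a surface into $\R^3$ is
\[
W(f):=\int H^2\,d\mu_f,
\]
where $H$ is the average of the principal curvatures. Among immersions of $\S^2$, its minimum $4\pi$ is attained exactly by the \emph{round spheres}, that is, the parametrizations of Euclidean spheres. A \emph{regular homotopy} is a path of immersions that is continuous in the $C^\infty$-topology. We use three classical results.

\begin{thmCite}[\cite{LY}]\label{thm_LY}
An immersion $f:\S^2\to\R^3$ with $W(f)<12\pi$ has no triple points.
\end{thmCite}

\begin{thmCite}[\cite{Bryant}]\label{thm_Bryant}
An immersion $f:\S^2\to\R^3$ with $4\pi<W(f)<16\pi$ is not a critical point of $W$.
\end{thmCite}

\begin{thmCite}[\cite{AB,EE,Smale}]\label{thm_unif}
For every immersion $f$ of $\S^2=\C\cup\{\infty\}$ there is a unique orientation-preserving diffeomorphism $\phi_f$ of $\S^2$ that fixes $0,1,\infty$ and makes $f\circ\phi_f$ conformal. It depends continuously on $f$ in the $C^\infty$-topology. The group of orientation-preserving diffeomorphisms of $\S^2$ is path connected.
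\end{thmCite}

\subsection{The Willmore Energy Landscape}
We are interested in the regular homotopy classes, that is, the path components, of
\[
I(\omega):=\{f:\S^2\to\R^3\text{ smooth immersion}\mid W(f)\le\omega\}.
\]
For $\omega\le8\pi$, the Willmore flow carries every element of $I(\omega)$ to a round sphere \cite{KS}. Above $8\pi$ this fails for certain surfaces of revolution \cite{MS,Blatt}, which lead to the following family.

\begin{defn}[\cite{MBS}]\label{def_J}
Let $j:\S^2\to\R^3$ be a sphere of revolution whose profile curve has a single loop: it crosses itself exactly once, transversally, and its tangent turns by $3\pi$ in total. The family $J$ consists of the immersions that can be joined to $j$ or $-j$ by a regular homotopy without triple points.
\end{defn}

This is the profile drawn in \cite[Figure~1]{MBS}. Up to the direction of traversal, any two such curves differ by an isotopy of the half-plane, so $J$ does not depend on the choice. We fix an explicit $j$ in Appendix~\ref{sec_appendix}.

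\subsection{Main Results}
The purpose of this paper is a new proof of the main theorem of M\"ader-Baumdicker and Seidel.

\begin{theorem}[\cite{MBS}]\label{thm_main}
Let $f:\S^2\to\R^3$ be a smooth immersion with $4\pi<W(f)\le12\pi$. Then $f$ is the initial surface of a regular homotopy $(f_t)_{t\in[0,1]}$ such that $W(f_t)<W(f)$ for all $t>0$ and $f_1$ is a round sphere or belongs to $J$. In the second case, $W(f_1)$ can be made arbitrarily close to $8\pi$.
\end{theorem}

The original proof runs the Willmore flow, finds a catenoid in its singularity by the classification of Lamm and Nguyen \cite{LN}, and flows the two sides separately using the theorem of Kuwert and Sch\"atzle \cite{KS}. It then glues these flows back to the neck and estimates the energy of the glued family as the neck changes size. We need none of these steps. Apart from Theorems~\ref{thm_LY}--\ref{thm_unif}, our proof in Section~\ref{sec_proof} uses only linear elliptic theory on the round sphere. Theorem~\ref{thm_Bryant} serves only to make the energy drop at $t=0$. On the other hand, our method says nothing about the flow itself.

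The method also counts the regular homotopy classes (see Section~\ref{sec_index}).

\begin{theorem}\label{thm_classes}
For $8\pi<\omega\le12\pi$, the set $I(\omega)$ has exactly four regular homotopy classes. Every regular homotopy between two different classes contains an immersion with $W\ge16\pi$.
\end{theorem}

The count is due to \cite{MBS}, where the classes are separated by the topological results of \cite{MB,Seidel}. Those results give the barrier $16\pi$ between $f$ and $-f$, and a barrier above $12\pi$ between $J$ and the round spheres. The improvement of the latter to $16\pi$ appears to be new.

\subsection{Origin of the Tools}
The representation of surfaces by spinors is well known \cite{KuS,Taimanov}; we use the quaternionic form of Kamberov, Pedit and Pinkall \cite{KPP}. Shrinking the potential as a substitute for the Willmore flow is an idea of Crane, Pinkall and Schr\"oder \cite{CPS}, who use it as a numerical method. Taimanov studied how inversions act on the potential \cite{TaimanovMoutard}, as well as the one-dimensional reduction for spheres of revolution (see \cite{Taimanov}). Inverting a surface and cutting off its end is familiar from connected sums \cite{BK}. Lemma~\ref{lem_LY} is a version of the Li--Yau inequality with branch points (cf.\ \cite{KL}), and the bound $4\pi$ in Lemma~\ref{lem_singular} is a form of B\"ar's inequality \cite{Baer}. The lower bound in Lemma~\ref{lem_revolution} appears in \cite{MBS}; we derive it by the Modica--Mortola trick \cite{Modica}. The new point is the way in which Proposition~\ref{prop_symmetric} avoids singular potentials.

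\section{Deforming Spheres through Their Potentials}\label{sec_proof}
The proof runs as follows. Inverting a sphere at one of its points gives an immersed plane with $4\pi$ less energy. This plane is determined by a real function $u$ for which a Dirac operator $\cD-u$ is invertible, and we may deform $u$ freely as long as invertibility persists. A kernel of $\cD-u$ describes a closed surface of energy $\norm u^2$, so it requires $\norm u^2\ge4\pi$. For spheres below $8\pi$ we can therefore scale $u$ to zero. For spheres below $12\pi$ the scaling may meet a kernel, but the closed surface it describes has energy below $8\pi$ and is covered by the first case. Following its deformation to a round sphere, we reach a constant potential. This reduces the theorem to spheres of revolution.

\subsection{Notation}\label{sec_notation}
Fix $\omega\in(4\pi,12\pi]$ and let $X(\omega)$ be the open set of immersions $f:\S^2\to\R^3$ with $W(f)<\omega$. We write $f\sim f'$ if $f$ can be joined in $X(\omega)$ to a reparametrization of $f'$, of either orientation. This is an equivalence relation.

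If $f$ is a sphere of revolution, then the reflection $P$ in a plane through its axis reparametrizes $f$ with reversed orientation, and $-P$ is a rotation. By Theorem~\ref{thm_unif}, every reparametrization of $f$ is thus joined to $f$ or $-f$ through rotations and reparametrizations. In particular, $J$ is invariant under reparametrization.

We identify $\R^3$ with the imaginary quaternions $\im\HH$, call $\qk$ vertical, and write $f_3$ for the $\qk$-component of $f$. For $z=x+iy\in\C$ let $\iota(z):=x\qi+y\qj$. The map $\inv(q):=q^{-1}=-q/\abs q^2$ is a M\"obius transformation of $\R^3\cup\{\infty\}$. Fix a smooth radial function $\chi:\C\to[0,1]$ with $\chi=1$ for $\abs z\le1$ and $\chi=0$ for $\abs z\ge2$, and set $\chi_r(z):=\chi(z/r)$.

Near a point with horizontal tangent plane, $f\in X(\omega)$ is, after a translation, the graph of a function $\phi=O(\abs z^2)$. To \emph{flatten} $f$ at this point is to replace $\phi$ by $(1-t\chi_r)\phi$ and let $t$ run from $0$ to $1$. The first and second derivatives stay bounded as $r\to0$, and they change only on a disk of radius $2r$. So the energy changes by $O(r^2)$, and for small $r$ this homotopy stays in $X(\omega)$.

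\subsection{Spinors and Potentials}
Let $D:=\qi\,\partial_y-\qj\,\partial_x$. For smooth $\psi:\C\to\HH$, the product rule gives
\[
d(\bar\psi\,d\iota\,\psi)=-2\im(\bar\psi D\psi)\,dx\wedge dy.
\]
Hence, if $D\psi=U\psi$ with a real function $U$, there is a map $g:\C\to\R^3$, a \emph{primitive} of $\psi$, with $dg=\bar\psi\,d\iota\,\psi$. Since $\qk D=\qi\,\partial_x+\qj\,\partial_y$, it satisfies
\begin{equation}\label{eq_laplace}
\Delta g=2U\,\bar\psi\qk\psi .
\end{equation}
The vectors $g_x$, $g_y$, $\bar\psi\qk\psi$ are orthogonal and have length $\abs\psi^2$. If $\psi$ has no zeros, then $g$ is therefore a conformal immersion with $U=H\abs\psi^2$ and $W(g)=\int U^2\,dx\,dy$. Conversely, every conformal immersion of $\C$ arises in this way: lift its orthonormal frame from $SO(3)$ to the unit quaternions. Its \emph{spinor} $\psi$ is unique up to sign.

The unit sphere $e:=2(\iota+\qk)^{-1}+\qk$ has the spinor $\psi_e:=\sqrt2\,(\iota+\qk)^{-1}$, and
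\[
D\psi_e=\rho\,\psi_e,\qquad \rho:=\abs{\psi_e}^2=\frac{2}{1+\abs z^2}.
\]
Let $dA=\rho^2\,dx\wedge dy$ be its area form, and define for $\lambda:\S^2\to\HH$
\[
\cD\lambda:=\lambda+\frac{de\wedge d\lambda}{dA}.
\]
This is the Dirac operator of the round sphere. It is elliptic, it is symmetric by Stokes' theorem, and it commutes with right multiplication by $\HH$. We count dimensions and multiplicities over $\HH$. A \emph{potential} is a function $u\in C^\infty(\S^2,\R)$, and $\norm u$ is its norm in $L^2(dA)$. From $\rho\,\qi\psi_e=\psi_e e_x$ and $\rho\,\qj\psi_e=\psi_e e_y$ we obtain
\begin{equation}\label{eq_covariance}
(D-\rho u)(\psi_e\lambda)=\rho\,\psi_e\,(\cD-u)\lambda .
\end{equation}
We call $u$ \emph{singular} if $\cD-u$ has a kernel. Otherwise $u$ is \emph{regular}, and $\cD-u:W^{1,2}\to L^2$ is invertible.

A conformal immersion $F:\S^2\to\R^3$ satisfies $dF=\bar\lambda\,de\,\lambda$ with a nowhere vanishing $\lambda:\S^2\to\HH$, again by lifting. By \eqref{eq_covariance}, its \emph{potential} $u:=H\abs\lambda^2$ is singular, and $W(F)=\norm u^2$. The potential of $\pm e$ is $\pm1$.

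The only estimate we need for these equations is the following.

\begin{lem}\label{lem_LY}
Let $u$ be a potential and let $\psi\not\equiv0$ solve $D\psi=\rho u\psi$ on $\C$. If a primitive $g$ satisfies $g=O(\abs{z-z_0}^m)$ at some $z_0\in\C$ and $g=O(\abs z^\gamma)$ at infinity, then
\[
\norm u^2\ge4\pi(m-\gamma).
\]
\end{lem}

\begin{proof}
Put $U:=\rho u$. For $\eps>0$ let $N:=\eps+\abs g^2$ and $a:=2\langle g,\bar\psi\qk\psi\rangle/N$. By \eqref{eq_laplace},
\[
\Delta N=4\abs\psi^4+2UaN,\qquad \abs{\nabla N}^2=4\abs\psi^4\abs g^2-a^2N^2,
\]
and therefore $\Delta\log N\ge a^2+2Ua\ge-U^2$. The function $w:=\frac1{2\pi}\log\abs\cdot*U^2$ satisfies $\Delta w=U^2$ and $w\le\frac{1}{2\pi}\norm u^2\log(1+\abs z)+C$. Letting $\eps\searrow0$, we see that
\[
v:=\log\abs g^2+w-2m\log\abs{z-z_0}
\]
is subharmonic away from $z_0$. It is bounded above near $z_0$, so it extends subharmonically to $\C$. If $\norm u^2<4\pi(m-\gamma)$, then $v\to-\infty$ at infinity, and the maximum principle forces $v\equiv-\infty$. This contradicts $\psi\not\equiv0$.
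\end{proof}

After subtracting $g(z_0)$ we can always take $m=1$. If $\psi(z_0)=0$, we can take $m=3$, because $dg$ is quadratic in $\psi$.

\begin{lem}\label{lem_singular}
A singular potential $u$ satisfies $\norm u^2\ge4\pi$. If $\norm u^2<12\pi$, then the kernel of $\cD-u$ is spanned by one function without zeros, and $u$ is the potential of a conformal immersion of $\S^2$.
\end{lem}

\begin{proof}
Let $\lambda\not\equiv0$ lie in the kernel. The smooth form $\bar\lambda\,de\,\lambda$ on $\S^2$ is closed by \eqref{eq_covariance}, so $\psi_e\lambda$ has a primitive that extends smoothly to $\S^2$. Lemma~\ref{lem_LY} with $\gamma=0$ gives $\norm u^2\ge4\pi$, and $\norm u^2\ge12\pi$ if $\lambda$ has a zero. Here we may assume that the zero is not $\infty$, since a rotation of $\S^2$ only conjugates $\cD$ by a constant quaternion. So if $\norm u^2<12\pi$, the primitive is an immersion. Moreover, the kernel is then one-dimensional, since evaluation at a point is injective on it.
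\end{proof}

In particular, $0$ is regular. By standard perturbation theory \cite{Kato}, the eigenvalues of $\cD-u$ can be listed with multiplicity as continuous functions of $u$,
\[
\dots\le\mu_{-2}(u)\le\mu_{-1}(u)\le\mu_1(u)\le\mu_2(u)\le\dots,\qquad \mu_{-1}(0)<0<\mu_1(0).
\]
They are nonincreasing in $u$, and $\mu_k(u+c)=\mu_k(u)-c$ for constants $c$.

Regular potentials describe noncompact surfaces. A \emph{plane} is an immersion $g:\C\to\R^3$ with
\begin{equation}\label{eq_plane}
\abs{g-\iota}+\abs z\,\abs{\nabla(g-\iota)}+\abs z^2\abs{\nabla^2g}\le C\log\abs z\qquad\text{for }\abs z\ge2 .
\end{equation}
A \emph{path of planes} is required to be continuous in $C^\infty_{\mathrm{loc}}$ and to have a uniform constant $C$.

\begin{lem}\label{lem_regular}
Let $u$ be a potential that vanishes near $\infty$ and satisfies $\norm u^2<8\pi$.
\begin{enumerate}[label=\roman*)]
\item The equation $D\psi=\rho u\psi$ has a solution with $\psi\to1$ at infinity if and only if $u$ is regular. This solution is unique.
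\item Its primitive $g_u$ with $g_u(0)=0$ is a plane, and $W(g_u)=\norm u^2$. A continuous path of such regular potentials, vanishing on a common neighborhood of $\infty$, gives a path of planes.
\item If $u$ is regular and radial, then $g_u$ commutes with rotations about the vertical axis.
\end{enumerate}
\end{lem}

\begin{proof}
A solution $\psi\to1$ has a primitive of linear growth, so it has no zeros by Lemma~\ref{lem_LY} with $m=3$, $\gamma=1$. If there were also a solution $\eta\not\equiv0$ with $\eta\to0$, then $\psi+\eta c$ would have a zero for some $c\in\HH$ while still tending to $1$. So there is no such $\eta$. This proves uniqueness and, taking $\eta=\psi_e\lambda$, that $u$ is regular.

Conversely, let $u$ be regular. The function $u\psi_e^{-1}$ is smooth on $\S^2$, and by \eqref{eq_covariance}
\[
\psi:=1+\psi_e\,(\cD-u)^{-1}(u\psi_e^{-1})
\]
is a solution. It satisfies $\psi-1=O(\abs z^{-1})$ and $\nabla\psi=O(\abs z^{-2})$, which gives \eqref{eq_plane}. The formula also shows that $\psi$ and these bounds depend continuously on $u$.

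For iii), let $a:=\exp(\qk\alpha/2)$. Then $a^{-1}g_u(e^{i\alpha}z)\,a$ has the spinor $a^{-1}\psi(e^{i\alpha}z)\,a$, which solves the same equation and tends to $1$. By uniqueness, $g_u(e^{i\alpha}z)=a\,g_u(z)\,a^{-1}$.
\end{proof}

\subsection{Closing Planes to Spheres}
Suppose that an immersion $g:\C\to\R^3\setminus\{0\}$ equals $\iota\circ G+\mathrm{const}$ near infinity, where $G$ is holomorphic with a simple pole at $\infty$. Then $\inv\circ g$ extends to an immersion of $\S^2$, and
\begin{equation}\label{eq_inversion}
W(\inv\circ g)=W(g)+4\pi .
\end{equation}
Indeed, the form $(H^2-K)\,d\mu$ is M\"obius invariant, and by Gauss--Bonnet the total curvature is $0$ for $g$ and $4\pi$ for $\inv\circ g$.

Given a plane $g$ with $W(g)<\omega-4\pi$, we define for large $R$ and $h>\sup\abs{g^R_3}$
\[
g^R:=\iota+\chi_R\,(g-\iota),\qquad \widehat g:=\inv\circ(g^R+h\qk).
\]
On the annulus $R\le\abs z\le2R$, the bound \eqref{eq_plane} gives $\nabla(g^R-\iota)=O(R^{-1}\log R)$ and $\nabla^2g^R=O(R^{-2}\log R)$. So $g^R$ is an immersion, and by \eqref{eq_inversion}
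\[
W(\widehat g)\le W(g)+4\pi+O(R^{-2}\log^2R)<\omega
\]
for all large $R$. The construction is continuous in $g$, $R$ and $h$, and the estimates are uniform along paths of planes. Hence the class of $\widehat g$ under $\sim$ does not depend on $R$ and $h$, and
\begin{equation}\label{eq_closing}
\widehat{g_0}\sim\widehat{g_1}\quad\text{for every path of planes $(g_t)$ with }\max_tW(g_t)<\omega-4\pi .
\end{equation}
Let $\cU$ be the set of regular potentials with $\norm u^2<\omega-4\pi$.

\begin{lem}\label{lem_opening}
For every $f\in X(\omega)$ there is $u\in\cU$, vanishing near $\infty$, with $f\sim\widehat{g_u}$.
\end{lem}

\begin{proof}
Let $p$ be a maximum point of $f_3$ and translate $f(p)$ to $0$. Subtract a small multiple of $\abs{e-e(p)}^2\,\qk$ from $f$, so that $f_3<0$ away from $p$, and then flatten $f$ at $p$. After these homotopies in $X(\omega)$, we have $f_3\le0$ everywhere, $f_3=0$ near $p$, and $p$ is the only preimage of $0$. By Theorem~\ref{thm_unif} we may assume that $f$ is conformal and $p=\infty$.

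Now $g:=\inv\circ f|_\C$ is a conformal immersion with $g_3\ge0$ that is horizontal near infinity. After a substitution $z\mapsto az$ or $z\mapsto a\bar z$, we have $g=\iota\circ G$ near infinity with $G$ holomorphic and $G(z)=z+O(1)$. So $g$ is a plane, and its spinor tends to $1$ for the right choice of sign. The spinor solves $D\psi=\rho u\psi$, where $u$ vanishes near $\infty$ and $\norm u^2=W(f)-4\pi<\omega-4\pi$ by \eqref{eq_inversion}. Lemma~\ref{lem_regular} shows that $u\in\cU$ and that $g$ is a translate of $g_u$. Thus $\widehat g\sim\widehat{g_u}$ by \eqref{eq_closing}.

It remains to show $f\sim\widehat g$. For large $R$, move linearly from $g$ to $g^R$; this only reparametrizes the horizontal end. Then add $h\qk$, with $h$ increasing from $0$. Since $g^R_3\ge0$, all these immersions avoid the origin. Their inversions join $f$ to $\widehat g$ and have constant energy by \eqref{eq_inversion}.
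\end{proof}

\subsection{Reduction to Spheres of Revolution}
\begin{prop}\label{prop_8pi}
If $\omega\le8\pi$, then every $f\in X(\omega)$ is joined in $X(\omega)$ to a round sphere.
\end{prop}

\begin{proof}
Take $u$ from Lemma~\ref{lem_opening}. Since $\norm u^2<4\pi$, all $tu$ with $t\in[0,1]$ are regular by Lemma~\ref{lem_singular}. Lemma~\ref{lem_regular} and \eqref{eq_closing} give $f\sim\widehat{g_u}\sim\widehat\iota$, and $\widehat\iota$ is round.
\end{proof}

\begin{prop}\label{prop_symmetric}
If $\omega\le12\pi$, then every $f\in X(\omega)$ is joined in $X(\omega)$ to a sphere of revolution.
\end{prop}

\begin{proof}
Take $u$ from Lemma~\ref{lem_opening} and put $\beta:=\omega-4\pi\le8\pi$.

\underline{Step 1:} Join $u$ to a constant in $\cU$.\\
This is clear if $tu$ is regular for all $t\in[0,1]$. Otherwise, let $t_0<1$ be the largest value for which $v_0:=t_0u$ is singular. By Lemma~\ref{lem_singular}, $v_0$ is the potential of a conformal immersion $F_0\in X(\beta)$. Proposition~\ref{prop_8pi}, applied with $\beta$ in place of $\omega$, gives a path $(F_s)$ in $X(\beta)$ from $F_0$ to a round sphere. By Theorem~\ref{thm_unif} we may take all $F_s$ conformal. As the M\"obius group of $\S^2$ is connected, we may also assume that $F_1$ is $e$ followed by a similarity. The potentials $v_s$ of $F_s$ then form a path of singular potentials from $v_0$ to $\pm1$ with $\norm{v_s}^2<\beta$. By Lemma~\ref{lem_singular}, exactly one eigenvalue $\mu_k(v_s)$ vanishes for each $s$. By continuity, $k$ does not depend on $s$.

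Consider the path that runs straight from $u$ to $v_0$ and then follows $(v_s)$. Along it, $\mu_k$ does not change sign and no other eigenvalue vanishes. By compactness, the other eigenvalues stay away from $0$ and the squared norm stays away from $\beta$. Adding a small constant $c$ of suitable sign therefore moves the whole path into $\cU$. The shifted path runs from $u+c$ to a constant, and for small $c$ the segment from $u$ to $u+c$ lies in $\cU$ as well.

\underline{Step 2:} Cut off near $\infty$.\\
Let $(u_t)$ be the path from Step~1. As $R\to\infty$, we have $\chi_Ru_t\to u_t$ in $L^4(\S^2)$, uniformly in $t$. Since $W^{1,2}\subseteq L^4$, the operators $\cD-\chi_Ru_t$ converge to $\cD-u_t$ in the norm of operators $W^{1,2}\to L^2$, uniformly in $t$. So for large $R$, the path $(\chi_Ru_t)$ lies in $\cU$, starts at $u$, and ends at a radial potential $u^*$. Lemma~\ref{lem_regular} and \eqref{eq_closing} give $f\sim\widehat{g_u}\sim\widehat{g_{u^*}}$. The last immersion commutes with rotations about the vertical axis, so it parametrizes a sphere of revolution.
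\end{proof}

\subsection{Spheres of Revolution and the Proof of Theorem~\ref{thm_main}}
For odd $n>0$, let $\cT_n$ be the set of smooth functions $\theta:\R\to\R$ that equal $0$ near $-\infty$ and $n\pi$ near $+\infty$. Given $\theta\in\cT_n$, solve
\[
r'=r\cos\theta,\qquad h'=r\sin\theta,\qquad (r,h)=(e^s,0)\text{ near }s=-\infty,
\]
and set $f_\theta(e^{s+i\varphi}):=(r(s)\cos\varphi,\,r(s)\sin\varphi,\,h(s))$. This is a conformal immersion of $\S^2$ that is flat near both poles, and $\theta$ is the tangent angle of its profile curve. Its principal curvatures are $\theta'/r$ and $\sin\theta/r$, and its area element is $r^2\,ds\,d\varphi$. Hence
\begin{equation}\label{eq_revolution}
W(f_\theta)=\frac\pi2\int(\theta'+\sin\theta)^2\,ds=2\pi+\frac\pi2E(\theta),\qquad E(\theta):=\int\bigl(\theta'^2+\sin^2\theta\bigr)\,ds .
\end{equation}

\begin{lem}\label{lem_revolution}
\leavevmode
\begin{enumerate}[label=\roman*)]
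\item The infimum of $W(f_\theta)$ over $\cT_n$ is $2\pi(n+1)$.
\item Every sphere of revolution in $X(\omega)$ is equivalent to some $f_\theta$ with $\theta\in\cT_1\cup\cT_3$.
\item If $\theta_0,\theta_1\in\cT_n$ and $f_{\theta_0},f_{\theta_1}\in X(\omega)$, then $f_{\theta_0}$ and $f_{\theta_1}$ are joined in $X(\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\delta>0$ put $m(\theta):=(\sin^2\theta+\delta^2)^{1/2}$ and $M(\theta):=\int_0^\theta m$.

i) We have $E(\theta)\ge2\int\abs{\sin\theta}\,\theta'\,ds=4n$. The solution of $\theta'=m(\theta)$ from $0$ to $n\pi$, extended by constants, has $E\le2M(n\pi)$, which tends to $4n$ as $\delta\to0$. Smoothing its two corners changes $E$ arbitrarily little.

ii) Make the axis vertical, flatten both poles, and parametrize the profile curve with speed $r$. Up to a translation, the result is some $f_\theta$ with odd $n$. Reversing the direction of the profile changes the sign of $n$, so we may take $n>0$. Since $\omega\le12\pi$, part i) excludes $n\ge5$.

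iii) Choose $L$ such that $\theta_0'$ and $\theta_1'$ are supported in $(-L,L)$. For $t\in[0,1]$ define
\[
a_t:=(1-t)M(\theta_0)+tM(\theta_1),\qquad w_t:=(1-t)\,m(\theta_0)^2+t\,m(\theta_1)^2,\qquad \vartheta_t:=M^{-1}(a_t).
\]
Introduce a new parameter $\sigma$ by $d\sigma=w_t\,m(\vartheta_t)^{-2}\,ds$ and $\sigma=s$ for $s\le-L$, and set $\theta_t(\sigma):=\vartheta_t(s)$. This is a path in $\cT_n$ from $\theta_0$ to $\theta_1$, and $(f_{\theta_t})$ is a regular homotopy. Using $a_t'=m(\vartheta_t)\vartheta_t'$ and $\sin^2\le m^2$, we get
\[
E(\theta_t)\le\int_{-L}^L\Bigl(\frac{a_t'^2}{w_t}+w_t\Bigr)\,ds .
\]
The function $(p,w)\mapsto p^2/w+w$ is convex for $w>0$, so the right-hand side is convex in $t$. At $t=i\in\{0,1\}$ it equals $E(\theta_i)+2L\delta^2$. For small $\delta$, the homotopy therefore stays in $X(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Put $\omega:=W(f)$. By Theorem~\ref{thm_Bryant}, $W$ has negative derivative along some variation of $f$. Following it for a short time gives a regular homotopy that enters $X(\omega)$ immediately. By Proposition~\ref{prop_symmetric} and Lemma~\ref{lem_revolution}~ii), we can continue in $X(\omega)$ to a reparametrization of some $f_\theta$ with $\theta\in\cT_1\cup\cT_3$.

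Suppose that $\theta\in\cT_1$. A round sphere with flattened poles also has its tangent angle in $\cT_1$. By Lemma~\ref{lem_revolution}~iii), we can thus continue in $X(\omega)$ to a round sphere.

Suppose that $\theta\in\cT_3$. By Lemma~\ref{lem_revolution}~i) and iii), we may assume that $W(f_\theta)$ is as close to $8\pi$ as we wish. The surface $j$ of Lemma~\ref{lem_j} has its tangent angle in $\cT_3$ and energy below $12\pi$. So Lemma~\ref{lem_revolution}~iii) joins $f_\theta$ to $j$ in $X(12\pi)$. This homotopy has no triple points by Theorem~\ref{thm_LY}. Hence $f_\theta$ and all its reparametrizations belong to $J$.
\end{proof}

\section{Separating the Four Classes}\label{sec_index}
This section is not needed for Theorem~\ref{thm_main}. It uses one further result, the Pl\"ucker inequality of Ferus, Leschke, Pedit and Pinkall for the spin bundle of $\S^2$.

\begin{thmCite}[\cite{FLPP}; see also \cite{Taimanov}]\label{thm_Pluecker}
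If the kernel of $\cD-u$ has dimension $N$ over $\HH$, then $\norm u^2\ge4\pi N^2$.
\end{thmCite}

Let $W(f)<16\pi$ and let $u$ be the potential of $f\circ\phi_f$. By Theorem~\ref{thm_Pluecker}, exactly one eigenvalue $\mu_k(u)$ vanishes, and we put $k(f):=k$. By Theorem~\ref{thm_unif} and the continuity of the eigenvalues, $k(f)$ is constant along regular homotopies with $W<16\pi$.

\begin{proof}[Proof of Theorem~\ref{thm_classes}]
By Lemma~\ref{lem_revolution}~i), there is $\theta\in\cT_3$ such that $j_\omega:=f_\theta$ lies in $X(\omega)$. The proof of Theorem~\ref{thm_main} joins each element of $I(\omega)$, within $I(\omega)$, to a reparametrization of $e$ or $j_\omega$. By Section~\ref{sec_notation}, it is then joined to one of $e,-e,j_\omega,-j_\omega$. Since $j_\omega$ is joined to $j$ in $X(12\pi)$, it suffices to show that $k$ takes four different values on $e,-e,j,-j$.

The constants $\pm1$ are singular, and the constants between them are regular by Lemma~\ref{lem_singular}. So $\mu_{\pm1}(0)=\pm1$, and $k(\pm e)=\pm1$.

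Now write $j=f_\theta$ as in Lemma~\ref{lem_j}. Its potential $u$ is given by $2\abs z\rho u=\theta'+\sin\theta\ge0$. For $t\in[0,1]$, let $\theta_t$ be the solution of
\[
\theta_t'+\sin\theta_t=t\,(\theta'+\sin\theta)
\]
that vanishes near $-\infty$. Fix $L$ beyond the support of the right-hand side. We have $\theta_0(L)=0$ and $\theta_1(L)=3\pi$, so $\theta_t(L)=\pi$ for some $t\in(0,1)$. Then $\theta_t\in\cT_1$, and $tu$ is singular because it is the potential of $f_{\theta_t}$. Since $\mu_{-1}(tu)\le\mu_{-1}(0)<0$, it follows that $\mu_1(tu)\le0$.

The function $\tau\mapsto\mu_1(\tau u)$ is nonincreasing. Wherever it vanishes in $[0,1]$, Lemma~\ref{lem_singular} shows that the eigenvalue is simple and that its normalized eigenfunction $\lambda$ has no zeros. Its derivative there is $-\int u\abs\lambda^2\,dA<0$. Hence $\mu_1(u)<0$, and so $k(j)\ge2$. The potentials of $-j$ and $-f_{\theta_t}$ are $-u$ and $-tu$, and the same argument gives $k(-j)\le-2$.
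\end{proof}

\appendix
\section{Appendix}\label{sec_appendix}
We exhibit a surface $j$ as in Definition~\ref{def_J}.

\begin{lem}\label{lem_j}
There is $\theta\in\cT_3$ with $\theta'+\sin\theta\ge0$ such that $j:=f_\theta$ has $W(j)<12\pi$ and its profile curve crosses itself exactly once, transversally.
\end{lem}

\begin{proof}
Let $\theta(s)=s$ on $[0,3\pi]$ and extend by constants. Smooth the two corners slightly, keeping $\theta$ nondecreasing and $\theta(3\pi-s)=3\pi-\theta(s)$. Then $\theta'+\sin\theta\ge0$. By \eqref{eq_revolution}, $W(f_\theta)$ is close to $2\pi+\frac94\pi^2<12\pi$.

Scale and translate so that $r=e^{\sin s}$ on $[\frac\pi2,\frac{5\pi}2]$ and $h(\frac{3\pi}2)=0$. The reflection $h\mapsto-h$ then exchanges the parameters $s$ and $3\pi-s$. On $[\frac{3\pi}2,\frac{5\pi}2]$ the radius increases strictly, while the height first falls to $-a$ and then rises to $b-a$, where
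\[
a=\int_0^{\pi/2}e^{-\sin s}\sin s\,ds<1,\qquad b=\int_0^{\pi/2}e^{\sin s}\sin s\,ds>1+\frac\pi4+\frac13>2 .
\]
This arc meets its mirror image only where $h=0$. Apart from their common endpoint, that happens exactly once, at some $s\in(2\pi,\frac{5\pi}2)$, and the crossing is transversal. Both arcs lie in $\{\abs h\le b-a\}$. For $s>\frac{5\pi}2$ the radius decreases strictly and $h>b-a$. So this last arc and its mirror image produce no further self-intersections.
\end{proof}

\end{document}
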